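# Universal Wyner–Ziv Coding Has No Finite-Letter Solution, Even for a Fair Coin

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Wyner–Ziv coding when the side-information channel is only known to lie in a finite class, together with the Heegard–Berger problem for several decoders. We show that these problems contain the problem of determining the entropy region. Fix any finite source and distortion measure for which two source letters have no common best reproduction, for example a fair coin with Hamming distortion. To every polymatroid we attach a finite class of channels. One code serves this class at the Wyner–Ziv rate of its worst member if and only if the polymatroid is a limit of entropy vectors. Combined with recent theorems on the entropy region, this shows that the rate-distortion function has no single-letter or finite-letter characterization with bounded auxiliary alphabets, and that the existence of a universal code is undecidable. We also answer a question of Watanabe and Kuzuoka: two opposite Z-channels already force a rate loss.

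## I. Introduction

Wyner and Ziv [1] determined the least rate at which a source can be described, within a given distortion, to a decoder that observes correlated side-information. Their code is designed for one known side-information channel. This paper asks what remains of their theorem when the channel is one of several.

Suppose that a server sends one update to users who hold noisy copies of a file. It has a finite list of possible noise statistics, but does not know which applies to which user. If the file must be recovered exactly, the rate needed by the worst user suffices for all of them [2]. When is the same true of lossy recovery, and what is the optimal rate in general?

Assigning one decoder to each channel turns this into the problem of Heegard and Berger [3]. Watanabe and Kuzuoka [4] pointed out this connection, and asked whether universality is free even for a fair coin and two Z-channels.

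We show that the general question has no answer of the usual kind. For every $m$, the closed entropy region of $m$ random variables, suitably normalized, is a section of the Heegard–Berger region of a fair coin under Hamming distortion. Consequently there is one fixed finite list of channels whose rate-distortion function has no finite-letter expression. Moreover, no algorithm decides whether a given class has a universal code. The embedding works for every finite source and distortion measure that separates two letters.

The converse rests on a structure theorem for codes that attain the Wyner–Ziv limit. That theorem also settles the Z-channel question in the negative.

We next relate these results to earlier work.

The universal schemes of [5], [6] adapt to an unknown source, with the channel known. Unknown channels subject to a distortion constraint were studied in [4], which gives upper and lower bounds. The Heegard–Berger problem is solved for degraded side-information [3] and in some further cases, such as [7]. General bounds appear in [8], [9].

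The closest precedent for our embedding is due to Chan and Grant [10], who built networks whose capacity regions encode the entropy region. Network coding reduces to index coding [11], which is a Heegard–Berger problem [12]. In that route the source is a long vector of independent messages, and each decoder has its own distortion measure. Uncomputability theorems are also known for other network models; see [13] and its references.

Our setting has no such components to distribute. The source is one bit, every decoder sees that bit through a memoryless channel, and all are judged by the same measure. We use the channels to force every optimal code to create the components itself. The undecidability results that we then import are due to Yashfe [14] and Chen [15]. A related definability result for the entropy cone appears in [16].

Section II defines the problem, and Section III states the results and treats the binary Hamming case. Sections IV and V prove the two theorems.

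## II. Preliminaries

### A. Notations

Alphabets are finite and logarithms are natural. We write $[m]=\{1,\dots,m\}$, and $h_b$ for the binary entropy. A bold letter denotes a sequence of length $n$, and $\mathbf Y_{-t}$ is $\mathbf Y$ without its $t$-th entry. The index $T$ is uniform on $[n]$ and independent of everything else. Standard facts on typicality are used as in [17].

### B. Problem Formulation

The source $\mathbf X$ is i.i.d. with a full-support law $P_X$, and $d:\mathcal X\times\hat{\mathcal X}\to[0,\infty)$ is a distortion measure. We call $(P_X,d)$ *separating* if there are two source letters for which no reproduction letter minimizes both distortions. This holds, for example, whenever $|\mathcal X|\ge2$, $\hat{\mathcal X}=\mathcal X$, and $d$ vanishes exactly on the diagonal.

A possibly stochastic encoder maps $\mathbf X$ to a message $M\in\mathcal M$. Decoder $j\in[K]$ sees $M$ and the output of a memoryless channel $W_j$ with input $\mathbf X$.

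**Definition 1.** A tuple $(R,D_1,\dots,D_K)$ is *achievable* if some sequence of codes has $\frac1n\ln|\mathcal M|\le R+o(1)$ and expected per-letter distortion at most $D_j+o(1)$ at each decoder $j$. The least such $R$ is $R_{HB}(D_1,\dots,D_K|W_1,\dots,W_K)$. For $K=1$ it is written $R_{WZ}(D|W)$.

The achievable tuples form a closed convex set, and
$$R_{HB}(D_1,\dots,D_K|W_1,\dots,W_K)\ \ge\ \max_j R_{WZ}(D_j|W_j).\tag{1}$$
A finite class *admits a universal code at level $D$* if (1) is an equality when every $D_j$ equals $D$. The decoder need not be told the channel, since it can identify it from $\lceil\sqrt n\rceil$ source letters appended to the message.

**Definition 2.** A subset of a Euclidean space is *finite-letter* if it is defined by a first-order formula over the reals using $+,\times,<,\exp$ and real constants. A function is finite-letter if its graph is.

This covers every expression built from entropies, divergences, expectations and Markov constraints on a fixed number of source letters and auxiliary variables with bounded alphabets. Nested maxima and minima, closures and convex hulls are allowed. It does not cover limits over the block length, or auxiliaries without cardinality bounds as in [18]. By Wilkie's theorem [19], every finite-letter subset of $\mathbb R$ is a finite union of points and intervals.

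### C. The Entropy Region

A *polymatroid* is a monotone submodular function $f$ on the subsets of $[m]$ with $f(\emptyset)=0$. Let $\overline\Gamma{}^*_m$ be the closure of the set of functions $A\mapsto H(S_i:i\in A)$. It is a convex cone [20]. It contains all conditional entropy functions, and all functions $A\mapsto\sum_{i\in A}a_i$ with $a_i\ge0$. We use three known results.

**Proposition 3.**

(a) (Matúš and Csirmaz [21]) If $h\in\overline\Gamma{}^*_m$, then $\overline\Gamma{}^*_m$ also contains the tight part
$$h^{\rm ti}(A)=h(A)-\sum_{i\in A}\big[h([m])-h([m]\setminus\{i\})\big].$$

(b) (Chen [15, Theorem 2]) There are an integer $m_0$ and linear forms $F_1,F_2,F_3$ with the following property. If $\mathcal S$ is the set of real $u$ such that $u^2F_1+F_2-3uF_3\ge0$ on $\overline\Gamma{}^*_{m_0}$, then $\{k\ge1:4^k\in\mathcal S\}$ is undecidable.

(c) (Yashfe [14]) No algorithm decides, given $m$ and an integer vector, whether the vector lies in $\overline\Gamma{}^*_m$.

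An *edge* is a pair $e=(B,i)$ with $B\subseteq[m]$ and $i\in[m]\setminus B$. Its *direction* is $i$, and its *weight* is $w_e(f)=f(B\cup\{i\})-f(B)$. Let $\mathcal B_m$ be the polytope of polymatroids whose edge weights sum to one. Every nonzero polymatroid has a positive multiple in $\mathcal B_m$.

## III. Main Result

### A. Posterior Form of the WZ Rate-Distortion Function

In this subsection the source is binary. Label its letters by reals $x_-<x_+$ so that $\mathbb EX=0$ and $\mathbb EX^2=1$, and put $\mathcal I=[x_-,x_+]$. The law of $X$ with mean $u\in\mathcal I$ is $P_u(x)=P_X(x)(1+ux)$.

Label each channel output by its posterior mean. A channel is then a finitely supported, zero-mean distribution $\nu$ on $\mathcal I$, with $W(y|x)=\nu(y)(1+xy)$. Define
$$g_*(u)=D(P_u\|P_X),\qquad g_\nu(u)=\sum_y\nu(y)(1+uy)\ln(1+uy),\qquad c_\nu=g_*-g_\nu .$$
If $Q-X-Y$ is a Markov chain and $V=\mathbb E[X|Q]$, then
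$$I(Q;X)=\mathbb Eg_*(V),\qquad I(Q;Y)=\mathbb Eg_\nu(V),\qquad I(Q;X|Y)=\mathbb Ec_\nu(V).\tag{2}$$

A *rule* $\sigma$ maps channel outputs to reproductions. Its expected distortion under the prior $P_u$ is denoted by $\rho_\nu(\sigma,u)$ and is affine in $u$. The least expected distortion is the concave function
$$L_\nu(u)=\min_\sigma\rho_\nu(\sigma,u)=\sum_y\nu(y)\ell(u,y),$$
where
$$\ell(u,y)=\min_{\hat x}\sum_xP_X(x)(1+ux)(1+yx)\,d(x,\hat x).$$
We extend $g_\nu$ and $L_\nu$ linearly to signed measures $\nu$. The Wyner–Ziv theorem now reads
$$R_{WZ}(D|\nu)=\min\{\mathbb Ec_\nu(V):\ \mathbb EV=0,\ \mathbb EL_\nu(V)\le D\}.\tag{3}$$

A channel is *$\epsilon$-noisy* if some output has probability at least $\epsilon>0$ under both inputs, and *noisy* if this holds for some $\epsilon$. Such a channel is a degraded version of the erasure channel with erasure probability $\epsilon$. By data processing, $(1-\epsilon)g_*-g_\nu$ is convex. Hence
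$$c_\nu''\ge\epsilon g_*''\ge\epsilon\min_xP_X(x),\qquad c_\nu(0)=c_\nu'(0)=0.\tag{4}$$

**Definition 4.** A channel $\nu$ is *matched* to a finite set $\mathcal U$ in the interior of $\mathcal I$ if, for some $s>0$ and some affine function $\beta$, we have $c_\nu+sL_\nu\ge\beta$ on $\mathcal I$, with equality exactly on $\mathcal U$.

In that case (3) shows that every zero-mean variable $U$ on $\mathcal U$ is optimal:
$$R_{WZ}(\mathbb EL_\nu(U)\,|\,\nu)=\mathbb Ec_\nu(U).\tag{5}$$

### B. Statements of General Results

**Theorem 5.** Let $(P_X,d)$ be separating, let $m\ge1$, and put $K=(m+1)2^{m+1}-2$.

(a) There are channels $W_1,\dots,W_K$ and an injective affine map $f\mapsto(R(f),D_1(f),\dots,D_K(f))$ on $\mathcal B_m$ such that $R(f)=\max_jR_{WZ}(D_j(f)|W_j)$ and
$$(R(f),D_1(f),\dots,D_K(f))\text{ is achievable}\iff f\in\overline\Gamma{}^*_m .$$

(b) There are a number $D$ and channels $W_1^f,\dots,W_K^f$ on a fixed output alphabet, affine in $f\in\mathcal B_m$, such that this class admits a universal code at level $D$ if and only if $f\in\overline\Gamma{}^*_m$.

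*Proof:* See Section IV. ∎

**Corollary 6.** For every separating $(P_X,d)$ there are fixed channels $W_1,\dots,W_K$ for which $R_{HB}$ is not a finite-letter function of $(D_1,\dots,D_K)$. Also, for a fixed $D$ and a fixed output alphabet, the universal coding rate $R_{HB}(D,\dots,D|W_1,\dots,W_K)$ is not a finite-letter function of the channels. The number $K$ is an absolute constant.

*Proof:* Apply Theorem 5 with $m=m_0$. If either function were finite-letter, so would be $\mathcal B_{m_0}\cap\overline\Gamma{}^*_{m_0}$, since $R_{WZ}$ is finite-letter. The set $\mathcal S$ of Proposition 3(b) would then be finite-letter, and hence a finite union of points and intervals. This would make $\{k:4^k\in\mathcal S\}$ finite or cofinite, and so decidable. ∎

The next theorem says that a code at the Wyner–Ziv limit conveys a quantized sequence, and that no noisy side-information extracts anything further from it. Backward channels of good codes without side-information were studied in [22].

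**Theorem 7.** Let the source be binary, let the noisy channel $\nu$ be matched to $\mathcal U$, and let $U$ be a zero-mean variable on $\mathcal U$. Suppose a sequence of codes has rate at most $\mathbb Ec_\nu(U)+o(1)$, and distortion at most $\mathbb EL_\nu(U)+o(1)$ with side-information $\mathbf Y$ from $\nu$. Then there are random sequences $\mathbf U\in\mathcal U^n$, jointly distributed with $(\mathbf X,M)$, with the following properties.

(i) $I(M;\mathbf Y)=o(n)$, $\ \mathbb EU_T\to0$, and $\mathbb EL_\nu(U_T)\to\mathbb EL_\nu(U)$.

(ii) Let $\mathbf Z$ be the output of any fixed noisy channel, drawn independently of $(M,\mathbf U)$ given $\mathbf X$. Then
$$\frac1n\sum_t\mathbb E\,\big|\,\mathbb E[X_t|M,\mathbf U,\mathbf Z_{-t}]-U_t\,\big|\to0 .$$

(iii) Let that channel be $\nu'$, and take any decoder that sees $(M,\mathbf Z)$. Let $\sigma_t$ be the rule that it applies to $Z_t$ to reproduce $X_t$, so that $\sigma_t$ is a function of $(M,\mathbf Z_{-t})$. Its distortion is
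$$\mathbb E\rho_{\nu'}(\sigma_T,U_T)+o(1)\ \ge\ \mathbb EL_{\nu'}(U_T)-o(1).$$

*Proof:* See Section V. ∎

### C. Binary Hamming Example

For a fair coin with Hamming distortion, $x_\pm=\pm1$ and $\ell(u,y)=(1+uy-|u+y|)/2$. This pair is separating, so Theorem 5 and Corollary 6 apply. Every information inequality, including the non-Shannon ones, becomes a linear constraint on the distortions in Theorem 5(a).

**Corollary 8.** For a fair coin with Hamming distortion, no algorithm decides whether a finite class admits a universal code at a given rational level $D$. Here transition probabilities are given as expressions formed from integers by arithmetic operations and logarithms.

*Proof:* By Proposition 3(c), membership in $\overline\Gamma{}^*_m$ is undecidable for rational $f\in\mathcal B_m$. It remains to check that the construction of Theorem 5(b) in Section IV-A is effective.

Choose $\mathcal Y_0,\bar\nu,u_0,\theta$ and $\sqrt\kappa$ rational. The limit map in Lemma 10 is then a rational matrix, and the other constants are bounds on derivatives of explicit functions. So an admissible $\kappa$ can be computed from $m$. The channels are obtained by intersecting tangent lines and solving linear systems, which gives expressions of the stated form. The level $D=L_{\bar\nu}(0)$ is rational. ∎

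### D. Discussion on Universality

Keep the fair coin and Hamming distortion, now with letters $0$ and $1$. Let $W_1$ turn $0$ into $1$ with probability $\alpha$ and leave $1$ unchanged. Let $W_2$ be its mirror image. Watanabe and Kuzuoka [4, Sec. III-D] asked whether (1) is an equality for this pair.

**Corollary 9.** If $0<2D<\alpha<1$, then
$$R_{HB}(D,D|W_1,W_2)>R_{WZ}(D|W_1)=R_{WZ}(D|W_2).$$
Hence, for all $0<D<1/2$ and $0<R<\ln2-h_b(D)$, no sequence of codes of rate $R$ attains distortion $D$ on every channel $W$ with $R_{WZ}(D|W)\le R$.

*Proof:* Under a prior with $\Pr\{X=0\}=p$, the output $1$ of $W_1$ has probability $\lambda=\alpha p+1-p$. Given that output, $X=0$ has probability $z=\alpha p/\lambda$. Thus $L=\lambda\min(z,1-z)$, and $c=-\lambda h_b(z)$ up to an affine function of $p$.

Put $\delta=2D/(1+\alpha)$ and $s=\ln\frac{1-\delta}\delta$. Then
$$s\min(z,1-z)-h_b(z)\ge\ln(1-\delta),$$
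with equality exactly for $z\in\{\delta,1-\delta\}$. So $W_1$ is matched to the two corresponding priors. They lie on opposite sides of $p=1/2$, because $\delta<\alpha/(1+\alpha)<1-\delta$. There is therefore exactly one zero-mean $U$ on these two points, and its distortion is $\delta(1+\alpha)/2=D$.

Read $U$ as a guess of $X$, with error probability $a$ when $X=0$ and $b$ when $X=1$. Then $a+b<1$ and $D=(\alpha a+b)/2$. The posterior odds are
$$\frac{1-a}{b}=\frac{1-\delta}{\alpha\delta},\qquad\frac a{1-b}=\frac{\delta}{\alpha(1-\delta)} .$$
Their product exceeds one, so $a(1-a)>b(1-b)$, and hence $a>b$.

Now give $U$ to a decoder with channel $W_2$. On the ambiguous output it has four ways to decide from $U$. Their distortions are
$$\frac\alpha2,\qquad\frac12,\qquad\frac{a+\alpha b}2,\qquad\frac{1-a+\alpha(1-b)}2,$$
and each exceeds $D$. For a code at the Wyner–Ziv limit of $W_1$, Theorem 7(i) gives $U_T\to U$ in law. By Theorem 7(iii), the code cannot reach distortion $D$ on $W_2$. The achievable set is closed, so the inequality is strict.

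Finally, (5) gives
$$R_{WZ}(D|W_1)=\frac{1+\alpha}2\Big[h_b\Big(\frac\alpha{1+\alpha}\Big)-h_b(\delta)\Big].$$
As $\alpha$ runs over $(2D,1)$, this takes every value in $(0,\ln2-h_b(D))$. ∎

## IV. Proof of Theorem 5

By Appendix A we may assume that the source is binary.

One channel will force the code to quantize the source to a prescribed finite set. That set consists of close pairs, divided into $m$ groups, and the choices within the pairs of group $i$ act as the $i$-th random variable. For each $A\subseteq[m]$, further channels fix the joint entropy of the groups in $A$.

### A. Construction of the Channels

*1) The quantizer.* Number the edges $1,\dots,q$, where $q=m2^{m-1}$, and put $N=3q+1$ and $r=4N+1$. For a small $\kappa>0$, call the points $k\kappa$ with integer $|k|\le N$ *nodes*.

Edge $e$ owns two *pairs*, namely $\{(3e-1)\kappa,(3e+1)\kappa\}$ and its negative. Their *centers* are $\pm3e\kappa$, and their direction is that of $e$. Let $\mathcal U$ be the set of all $4q$ points of the pairs. Given $f\in\mathcal B_m$, let $U$ take each of the four points of edge $e$ with probability $w_e(f)/4$.

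For $u\in\mathcal U$ and $A\subseteq[m]$, put $u^A=u$ if the direction of its pair lies in $A$. Otherwise let $u^A$ be the center of its pair. Then
$$\mathbb EU=0,\qquad \mathbb E[U|U^A]=U^A.$$

*2) Outputs that create corners.* For $u,y$ in the interior of $\mathcal I$, the optimal reproduction in $\ell(u,y)$ depends only on the odds
$$\frac{P_X(x_+)(1+ux_+)(1+yx_+)}{P_X(x_-)(1+ux_-)(1+yx_-)} .$$
In each variable these odds increase from $0$ to $\infty$. The function $\ell(\cdot,y)$ has a corner exactly where the odds take one of finitely many critical values. There is at least one critical value, because $(P_X,d)$ is separating.

Fix a critical value, and let $y_v$ be the output for which it is attained at $u=v$. For small $u_0>0$ and all $|v|<u_0$, the only corner of $\ell(\cdot,y_v)$ in $[-u_0,u_0]$ is at $v$. The slope drops there by an amount $\chi(v)$ that is bounded away from zero. For the fair coin, $y_v=-v$ and $\chi=1$.

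For all but finitely many interior $y$, the function $\ell(\cdot,y)$ has no corner at $0$. Among these $y$, choose a finite set $\mathcal Y_0$, containing points of both signs, on which
$$1,\ y,\ \dots,\ y^r,\ \ell(0,y)$$
are linearly independent. This is possible because $\ell(0,\cdot)$ has a corner, and so is not a polynomial.

Fix a zero-mean distribution $\bar\nu$ with support $\mathcal Y_0$. Decrease $u_0$ so that $[-u_0,u_0]$ is interior to $\mathcal I$ and $\ell(\cdot,y)$ is affine on it for every $y\in\mathcal Y_0$. None of these choices depends on $\kappa$.

*3) Prescribing the mutual information.* The next lemma lets us choose the corners of $L_\nu$ and the values of $g_\nu$ independently. Put $\omega(u)=\prod_{|k|\le N}(u-k\kappa)^2$.

**Lemma 10.** There are $\theta,C>0$ such that the following holds for all small $\kappa$. Suppose that

- $\pi$ is a finitely supported nonnegative measure on $\mathcal I\setminus\mathcal Y_0$, of mass at most $\theta$;
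- $p$ is a polynomial of degree at most $r$, with $p(0)=p'(0)=0$ and coefficients of absolute value at most $\theta$;
- $\tau$ is a real number with $|\tau|\le\theta$.

Then there is a channel $\nu=\nu[\pi,p,\tau]=\bar\nu+\mu+\pi$, affine in $\tau$, where $\mu$ is a signed measure on $\mathcal Y_0$, such that $\nu\ge\bar\nu/2$, $L_\mu(0)=\tau$, and
$$|g_\nu(u)-g_{\bar\nu}(u)-p(u)|\le C\omega(u)\qquad(|u|\le u_0).\tag{6}$$
In particular, $g_\nu$ and $g_{\bar\nu}+p$ have the same values and derivatives at the nodes.

*Proof:* Let $H_\kappa g$ be the polynomial of degree at most $r$ that agrees with $g$ and $g'$ at the nodes. For $g(u)=(1+uy)\ln(1+uy)$, Newton's divided-difference formula shows that, as $\kappa\to0$, $H_\kappa g$ tends to the Taylor polynomial
$$uy+\sum_{k=2}^r\frac{(-uy)^k}{k(k-1)},$$
uniformly in $y\in\mathcal I$.

On signed measures $\mu$ on $\mathcal Y_0$, consider the linear map
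$$\Phi_\kappa(\mu)=\Big(\sum_y\mu(y),\ H_\kappa g_\mu,\ L_\mu(0)\Big),$$
whose middle entry lies in the space of polynomials of degree at most $r$ that vanish at $0$. By the choice of $\mathcal Y_0$, it converges to a surjective map. For small $\kappa$ it therefore has linear right inverses of uniformly bounded norm. Use one to solve
$$\Phi_\kappa(\mu)=\Big(-\sum_y\pi(y),\ p-H_\kappa g_\pi,\ \tau\Big).$$

The right side is $O(\theta)$, so $|\mu|\le\bar\nu/2$ for a small fixed $\theta$. Thus $\nu$ is a probability distribution, and its mean is $g_\nu'(0)=g'_{\bar\nu}(0)+p'(0)=0$. The $(r+1)$-th derivative of $g_\nu-g_{\bar\nu}$ is uniformly bounded on $[-u_0,u_0]$, so the remainder formula for Hermite interpolation gives (6). ∎

Since $\nu\ge\bar\nu/2$, all these channels are $\epsilon$-noisy for one $\epsilon$ independent of $\kappa$.

*4) The channels.* For each $A\subseteq[m]$, fix a maximal chain $\mathcal C_A$ of subsets from $\emptyset$ to $[m]$ that contains $A$. Its steps are $m$ edges, one in each direction.

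Put $\eta=\kappa^{r+1}$. Let $p_A$ be the polynomial of degree at most $r$ that equals $\eta$ at the four points of each edge of $\mathcal C_A$, vanishes at all other nodes, and has zero derivative at every node. It is $\eta$ times a fixed polynomial in $u/\kappa$, so its coefficients are $O(\kappa)$.

For $A\ne[m]$, obtain $\omega_A$ from $\omega$ by deleting the factors of those points of $\mathcal U$ whose direction is outside $A$. This polynomial is monic of degree at most $r$, and its other coefficients are $O(\kappa)$.

By (4), the function $c_{\nu[0,p_\emptyset,0]}$ is strictly convex. Let $\Lambda$ be the maximum of its tangent lines at the points of $\mathcal U$. It has one corner $v_l$ strictly inside each gap between consecutive points of $\mathcal U$, for $l=1,\dots,4q-1$. Its slope rises there by some $b_l>0$ with $b_l=O(\kappa)$.

Put $s=\sqrt\kappa$, and let $\pi_l$ be the mass $b_l/(s\chi(v_l))$ placed at $y_{v_l}$. Let $\pi=\sum_l\pi_l$, which has mass $O(\sqrt\kappa)$. Obtain $\pi^A$ from $\pi$ by omitting each $\pi_l$ whose $v_l$ lies inside a pair with direction outside $A$. Our $K$ channels are
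$$\begin{aligned}
\nu_A&=\nu[\pi,\ p_A,\ \tau]&&(A\subseteq[m]),\\
\nu'_A&=\nu[\pi^A,\ p_A-\tfrac\theta2\omega_A,\ \tau]&&(A\subsetneq[m]),\\
\gamma_l&=\nu[\pi_l,\ p_\emptyset,\ \tau]&&(1\le l\le4q-1).
\end{aligned}$$
Each channel has its own parameter $\tau\in[-\theta,\theta]$, which is arbitrary for now.

Define
$$a_0=\mathbb Eg_{\bar\nu}(U^\emptyset),\qquad a_i=\mathbb Eg_{\bar\nu}(U^{\{i\}})-a_0,\qquad h(B)=\sum_{i\in B}a_i+\eta f(B).$$
All the $a_i$ are nonnegative by Jensen's inequality. We have $h^{\rm ti}=\eta f^{\rm ti}$, and $f-f^{\rm ti}$ is a nonnegative additive set function. Proposition 3(a) therefore gives
$$h\in\overline\Gamma{}^*_m\iff f\in\overline\Gamma{}^*_m.\tag{7}$$

**Lemma 11.** For all small $\kappa$, uniformly in $f$ and in the parameters $\tau$, the following hold.

(a) For each of the $K$ channels, $L_\nu(u)+s^{-1}\sum_l b_l(u-v_l)^+$ is affine on $[-u_0,u_0]$. The sum runs over those $l$ for which the channel includes $\pi_l$.

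(b) The channel $\nu_\emptyset$ is matched to $\mathcal U$.

(c) For $B\in\mathcal C_A$, we have $\mathbb Eg_{\nu_A}(U^B)=a_0+h(B)$. The same holds for $\nu'_A$ if also $B\subseteq A$, and for $\gamma_l$ if $B\in\mathcal C_\emptyset$.

(d) On $[-N\kappa,N\kappa]$, we have $g_{\nu_A}-g_{\nu'_A}\ge\frac\theta4\omega_A$.

*Proof:* Part (a) follows from the choice of $u_0$ and of the masses $\pi_l$.

For (b), put $\nu=\nu_\emptyset$. By (a), $\Lambda+sL_\nu$ agrees on $[-u_0,u_0]$ with an affine function $\beta$. By (6), the lines defining $\Lambda$ are also the tangents of $c_\nu$ at the points of $\mathcal U$. On $[-u_0,u_0]$ we therefore have
$$c_\nu+sL_\nu-\beta=c_\nu-\Lambda\ge0,$$
with equality exactly on $\mathcal U$. On that interval $\Lambda=O(\kappa)$, so $\beta=O(\sqrt\kappa)$ on all of $\mathcal I$. For $|u|\ge u_0$, (4) bounds $c_\nu(u)$ below by a positive constant. The inequality is therefore strict there.

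For (c), different directions occur on disjoint events, so $\mathbb Eg_{\bar\nu}(U^B)=a_0+\sum_{i\in B}a_i$. The edges of $\mathcal C_A$ with direction in $B$ are its first $|B|$ edges. Their weights telescope, which gives $\mathbb Ep_A(U^B)=\eta f(B)$. Also $\omega_A(U^B)=0$ when $B\subseteq A$. Now apply (6) at the nodes.

For (d), (6) gives $g_{\nu_A}-g_{\nu'_A}\ge\frac\theta2\omega_A-2C\omega$. The ratio $\omega/\omega_A$ tends to zero uniformly on $[-N\kappa,N\kappa]$. ∎

*5) The rate and the distortions.* Fix such a $\kappa$. Put
$$R(f)=\mathbb Ec_{\nu_\emptyset}(U)=\mathbb Eg_*(U)-a_0-h([m]),$$
and give each channel $\nu$ the distortion level $D_\nu(f)=\mathbb EL_\nu(U)$.

By (5), the Wyner–Ziv rate of $\nu_\emptyset$ is $R(f)$. The rates of $\nu_A$ and $\gamma_l$ are at most $R(f)$, by Lemma 11(c) and (3) with $V=U$. For $\nu'_A$, take $V=U^A$. Lemma 11(a) gives
$$\mathbb EL_{\nu'_A}(U^A)=\mathbb EL_{\nu'_A}(U),\tag{8}$$
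and convexity gives $\mathbb Ec_{\nu'_A}(U^A)=\mathbb Ec_{\nu_A}(U^A)\le\mathbb Ec_{\nu_A}(U)=R(f)$. Thus $R(f)$ is the largest of the $K$ Wyner–Ziv rates.

For part (a) of the theorem, set every $\tau$ to zero. The channels are then fixed, and the rate and distortions are affine in $f$. The levels $D_{\gamma_l}(f)$ determine the numbers $\mathbb E(U-v_l)^+$. The functions $(u-v_l)^+$ and the constant function form a triangular basis of the functions on $\mathcal U$. So these levels determine the law of $U$, and hence $f$.

For part (b), note that a channel $\nu=\nu[\pi',p,\tau]$ has
$$D_\nu(f)=L_{\bar\nu}(0)+\tau+\mathbb EL_{\pi'}(U).$$
Choose $\tau=-\mathbb EL_{\pi'}(U)$, which is affine in $f$ and of size $O(\sqrt\kappa)$. Every level then equals $D=L_{\bar\nu}(0)$.

By (7), both parts follow once we show that the tuple is achievable exactly when $h\in\overline\Gamma{}^*_m$.

### B. Proof of Converse Part

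Suppose that a sequence of codes achieves the tuple. Apply Theorem 7 to $\nu_\emptyset$ to obtain $\mathbf U$. Draw all side-information sequences afresh, independently of each other and of $(M,\mathbf U)$ given $\mathbf X$. This changes no decoder's distortion.

*1) The law of $U_T$.* Theorem 7(iii) for $\gamma_l$, together with Lemma 11(a) and $\mathbb EU_T\to0$, gives
$$\mathbb E(U_T-v_l)^+\ge\mathbb E(U-v_l)^+-o(1)\qquad\text{for every }l.$$
By Theorem 7(i), the sum of these inequalities with the positive weights $b_l$ is asymptotically an equality. Hence so is each of them. By the basis property above, $U_T\to U$ in law. Theorem 7(ii) then shows that $(U_T,X_T)$ converges in law to $(U,X)$, where $X\sim P_U$ given $U$.

Since side-information is i.i.d., for any channel $\nu$ with output $\mathbf Y$ we obtain
$$I(M,\mathbf U^A;\mathbf Y)\ \ge\ nI(U_T^A;Y_T)\ =\ n\,\mathbb Eg_\nu(U^A)+o(n).\tag{9}$$

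*2) What each decoder recovers.* Let $\nu$ be $\nu_A$ or $\nu'_A$. By Theorem 7(iii) and the previous step,
$$\mathbb E[\rho_\nu(\sigma_T,U_T)-L_\nu(U_T)]\to0.$$
The integrand is nonnegative and takes finitely many values. So $\sigma_T$ is optimal for the prior $P_{U_T}$ with probability tending to one.

If one rule is optimal at two points, concavity forces $L_\nu$ to be affine between them. By Lemma 11(a), an optimal rule therefore determines $U_T$ when $\nu=\nu_A$, and determines $U_T^A$ when $\nu=\nu'_A$. Write $\mathbf Y$ and $\mathbf Y'$ for the outputs of $\nu_A$ and $\nu'_A$. Fano's inequality gives
$$H(\mathbf U|M,\mathbf Y)=o(n),\qquad H(\mathbf U^A|M,\mathbf Y')=o(n).\tag{10}$$

*3) The total entropy.* By (2) and Theorem 7(ii),
$$I(M,\mathbf U;\mathbf Y)\le\sum_tI(M,\mathbf U,\mathbf Y_{-t};Y_t)=n\,\mathbb Eg_{\nu_A}(U)+o(n).$$
With (9), (10) and Lemma 11(c), this yields
$$I(M;\mathbf Y)+H(\mathbf U|M)=n\big(a_0+h([m])\big)+o(n)$$
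for every $A$. For $A=\emptyset$ the first term is $o(n)$, by Theorem 7(i). The other terms do not depend on $A$. Hence
$$H(\mathbf U|M)=n\big(a_0+h([m])\big)+o(n),\qquad I(M;\mathbf Y)=o(n)\ \text{ for every }A.\tag{11}$$

*4) The entropy of a subset.* Fix $A\ne[m]$ and put $J=(M,\mathbf U^A)$. By (10) and (11),
$$I(J;\mathbf Y)=H(\mathbf U^A|M)+o(n)\le I(J;\mathbf Y')+o(n).\tag{12}$$
Let $Q_t=(J,Y_1,\dots,Y_{t-1},Y'_{t+1},\dots,Y'_n)$ and $V_t=\mathbb E[X_t|Q_t]$. Replace $\mathbf Y'$ by $\mathbf Y$ one coordinate at a time, as in Csiszár's sum identity. Since the pairs $(Y_t,Y'_t)$ are i.i.d.,
$$\begin{aligned}
I(J;\mathbf Y)-I(J;\mathbf Y')&=\sum_t\big[I(Q_t;Y_t)-I(Q_t;Y'_t)\big]\\
&=n\,\mathbb E(g_{\nu_A}-g_{\nu'_A})(V_T).
\end{aligned}\tag{13}$$

Put $\bar V_t=\mathbb E[U_t|Q_t]$. The channel with output $Z=(Y,Y')$ is noisy, and $Q_t$ is a function of $(M,\mathbf U,\mathbf Z_{-t})$. Theorem 7(ii) therefore gives $\mathbb E|V_T-\bar V_T|\to0$. Now (12), (13) and Lemma 11(d) imply
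$$\mathbb E\,\omega_A(\bar V_T)\to0 .$$

The variable $Q_t$ determines $U_t^A$. If the direction of $U_t$ lies in $A$, then $\bar V_t=U_t^A$. Otherwise $\bar V_t$ lies in $[U_t^A-\kappa,\,U_t^A+\kappa]$, and the only zero of $\omega_A$ in this interval is its center. Hence $\bar V_T-U_T^A\to0$ in probability, and the same holds for $V_T-U_T^A$. It follows that
$$I(J;\mathbf Y)\le\sum_tI(Q_t;Y_t)=n\,\mathbb Eg_{\nu_A}(U^A)+o(n).$$
Combining this with (9), (12) and Lemma 11(c), we get
$$\tfrac1nH(\mathbf U^A|M)\to a_0+h(A).$$
By (11) this also holds for $A=[m]$. Subtracting the case $A=\emptyset$ gives
$$\tfrac1nH\big(\mathbf U^{\{i\}}:i\in A\ \big|\ M,\mathbf U^\emptyset\big)\to h(A)\qquad(A\subseteq[m]).$$
Thus $h$ is a limit of scaled conditional entropy functions, so $h\in\overline\Gamma{}^*_m$. ∎

### C. Proof of Direct Part

Suppose that $h\in\overline\Gamma{}^*_m$. It suffices to construct a finite random variable $M$ and decoders that approach the required distortions, with $\frac1nI(M;\mathbf X)$ at most slightly above $R(f)$. Indeed, regard $\mathbf X$ as one source letter and $M$ as its reproduction. Each decoder's expected distortion given $(\mathbf X,M)$ is then a distortion measure. The covering lemma [17] attains all $K$ distortions at any rate above $I(M;\mathbf X)$ per block.

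*1) The random codebook.* Fix $\varepsilon>0$. Choose $(S_1,\dots,S_m)$ with $|H(S_B)-h(B)|\le\varepsilon$ for all $B$, and an independent $S_0$ with $H(S_0)=a_0$. Let $\mathbf S=(\mathbf S_0,\dots,\mathbf S_m)$ consist of $n$ independent copies.

Following the idea of Tuncel's scheme [23], we assign random words directly to these sequences. Independently of each other and of $\mathbf S$, draw

- for every possible $\mathbf s_0$, an i.i.d. sequence of centers with the law of $U^\emptyset$;
- for every $i\ge1$ and every possible $\mathbf s_i$, a uniform sequence of $n$ signs;
- for every $i\ge0$ and every possible $\mathbf s_i$, a uniform bin index with $\lceil e^{3n\varepsilon}\rceil$ values.

To form $U_t$, take the $t$-th center assigned to $\mathbf S_0$. If its direction is $i$, add $\kappa$ times the $t$-th sign assigned to $\mathbf S_i$. Then draw the letters $X_t\sim P_{U_t}$ independently. The pairs $(U_t,X_t)$ are i.i.d., with $U_t$ distributed as $U$, so $\mathbf X$ has exactly the source law.

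Let $M$ consist of the whole codebook and the bin indices of $\mathbf S_0,\dots,\mathbf S_m$.

*2) Decoding.* Consider the decoder for $\nu_A$. It first looks for a typical $\mathbf s_0$ in the announced bin whose centers are jointly typical with $\mathbf Y$. By Lemma 11(c), $H(S_0)=a_0=I(U^\emptyset;Y)$. The bin index provides a positive margin, so this step succeeds with probability tending to one.

It then follows the edges $(B,i)$ of $\mathcal C_A$. At such an edge it knows $\mathbf S_0$ and $\mathbf S_B$, and hence $\mathbf U^B$. It looks for an $\mathbf s_i$ in the announced bin that is jointly typical with $\mathbf S_B$, and whose resulting sequence $\mathbf u^{B\cup\{i\}}$ is jointly typical with $\mathbf Y$. The true sequence passes with probability tending to one.

A wrong candidate has fresh signs and a fresh bin index. Up to an arbitrarily small typicality allowance, the expected number of wrong candidates that pass has exponent at most
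$$H(S_i|S_B)-I(U^{B\cup\{i\}};Y|U^B)-3\varepsilon .$$
By Lemma 11(c), the mutual information equals $h(B\cup\{i\})-h(B)$. The exponent is therefore at most $-\varepsilon$, and the decoder recovers $\mathbf S$ and $\mathbf U$.

The decoder for $\gamma_l$ does the same along $\mathcal C_\emptyset$. The decoder for $\nu'_A$ follows $\mathcal C_A$ up to $A$ and recovers $\mathbf U^A$. Each decoder then applies the optimal rule for the prior it has recovered. Using (8) for $\nu'_A$, every distortion is $D_\nu(f)+o(1)$.

*3) The rate.* Data processing and Fano's inequality give $H(\mathbf S|M,\mathbf X)\le H(\mathbf S|M,\mathbf Y)=o(n)$. The codebook is independent of $\mathbf S$, so
$$H(\mathbf S|M)\ge n\big(a_0+h([m])-(3m+4)\varepsilon\big)-o(n).$$
Also $I(M,\mathbf S;\mathbf X)=I(\mathbf U;\mathbf X)=n\,\mathbb Eg_*(U)$. Therefore
$$I(M;\mathbf X)=I(M,\mathbf S;\mathbf X)-I(\mathbf S;\mathbf X|M)\le n\big(R(f)+(3m+4)\varepsilon\big)+o(n).$$
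Let $n\to\infty$ and then $\varepsilon\to0$. ∎

## V. Proof of Theorem 7

Write $c=c_\nu$ and $L=L_\nu$, let $\nu$ be $\epsilon$-noisy, and take $s,\beta$ from Definition 4.

### A. Equality in the Wyner–Ziv Converse

Put
$$V_t=\mathbb E[X_t|M,\mathbf Y_{-t}],\qquad\Theta=\sum_tH(X_t|M,\mathbf Y)-H(\mathbf X|M,\mathbf Y)\ \ge0 .$$
By (2),
$$I(M;\mathbf X|\mathbf Y)=\Theta+n\,\mathbb Ec(V_T).\tag{14}$$
Moreover $\ln|\mathcal M|\ge I(M;\mathbf Y)+I(M;\mathbf X|\mathbf Y)$, and the distortion is at least $\mathbb EL(V_T)$. Since $\mathbb E(c+sL)(U)=\beta(0)=\mathbb E\beta(V_T)$, the hypotheses give
$$\tfrac1nI(M;\mathbf Y)+\tfrac1n\Theta+\mathbb E(c+sL-\beta)(V_T)\le o(1).$$
All three terms are nonnegative, so each tends to zero.

Let $U_t$ be the point of $\mathcal U$ nearest to $V_t$, with a fixed rule for ties. The continuous function $c+sL-\beta$ vanishes only on $\mathcal U$, so
$$\mathbb E|V_T-U_T|\to0.\tag{15}$$
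We also have $\mathbb Ec(V_T)\le\mathbb Ec(U)+o(1)$ and $\mathbb EL(V_T)\le\mathbb EL(U)+o(1)$. Both are asymptotically equalities, because $\mathbb E(c+sL)(V_T)\ge\beta(0)$. This proves (i).

### B. Stability under Resampling the Side-Information

Let $\mathbf Y'$ be a second output of $\nu$, independent of $(M,\mathbf Y)$ given $\mathbf X$. Define $V'_t$ and $U'_t$ from $\mathbf Y'$ in the same way, and put $V''_t=\mathbb E[X_t|M,\mathbf Y_{-t},\mathbf Y'_{-t}]$.

Apply Lemma 12 of Appendix B with $J=(M,\mathbf Y)$ and $Q_t=P_{X_t|J}$, so that $\Delta=\Theta$. With (2), it gives
$$\sum_t\big[\mathbb Ec(V''_t)-\mathbb Ec(V_t)\big]=\sum_tI(X_t;\mathbf Y'_{-t}|M,\mathbf Y)\le\Theta/\epsilon=o(n).$$
Since $V_t=\mathbb E[V''_t|M,\mathbf Y_{-t}]$, the strong convexity (4) gives $\mathbb E(V''_T-V_T)^2\to0$. By symmetry the same holds with $V'_T$ in place of $V_T$. Then (15) implies $\Pr\{U_T\ne U'_T\}\to0$, and Fano's inequality gives
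$$H(\mathbf U|M,\mathbf Y')=o(n).\tag{16}$$

### C. The Backward Channel Is Nearly Memoryless

Now put $J=(M,\mathbf U)$, so that $J-\mathbf X-\mathbf Y'$ is a Markov chain. Let $W$ be the transition matrix of $\nu$, and define
$$\begin{aligned}
\Delta&=\mathbb ED\Big(P_{\mathbf X|J}\,\Big\|\,\prod_tP_{U_t}\Big)=I(J;\mathbf X)-\sum_t\mathbb E\ln(1+U_tX_t),\\
\Delta'&=\mathbb ED\Big(P_{\mathbf Y'|J}\,\Big\|\,\prod_tP_{U_t}W\Big)=I(J;\mathbf Y')-\sum_t\mathbb E\ln(1+U_tY'_t).
\end{aligned}$$
Lemma 12 gives $\Delta'\le(1-\epsilon)\Delta$. Hence
$$\epsilon\Delta\ \le\ I(J;\mathbf X|\mathbf Y')-\sum_t\mathbb E\ln\frac{1+U_tX_t}{1+U_tY'_t}.\tag{17}$$

By (14), (15) and (16), the first term on the right is at most $n\,\mathbb Ec(U_T)+o(n)$.

For the sum, condition on $(M,\mathbf Y_{-t})$. This fixes $U_t$ and gives $X_t$ the law $P_{V_t}$. The conditional mean of the logarithm is affine in $V_t$ and equals $c(U_t)$ when $V_t=U_t$. Its slope is bounded, because $\mathcal U$ is a finite set interior to $\mathcal I$. By (15), the sum is $n\,\mathbb Ec(U_T)+o(n)$.

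Thus (17) gives $\Delta=o(n)$. The first inequality of Lemma 12, applied to the channel of $\mathbf Z$, together with Pinsker's inequality, proves (ii).

For (iii), condition on $(M,\mathbf U,\mathbf Z_{-t})$, which determines $\sigma_t$. The conditional distortion at time $t$ is $\rho_{\nu'}(\sigma_t,\mathbb E[X_t|M,\mathbf U,\mathbf Z_{-t}])$. The function $\rho_{\nu'}$ is Lipschitz in its second argument, so (iii) follows from (ii). ∎

## VI. Conclusion

Once the side-information channel is uncertain, lossy coding of a single fair bit already involves the whole entropy region. No finite-letter formula gives the optimal rate, and no algorithm recognizes the classes for which universality is free.

Three questions are not settled here. Corollary 6 uses a fixed but large number of channels, and the smallest possible number is unknown. Our results concern exact characterizations and do not by themselves exclude numerical approximation. Finally, our classes are finite, so the argument does not cover the convex, distortion-constrained classes of [4].

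## Appendix

### A. Reduction to a Binary Source

Let $x_-,x_+$ be two letters with no common best reproduction. Let $\lambda$ be their total probability, and put
$$d_0=\sum_{x\ne x_\pm}P_X(x)\min_{\hat x}d(x,\hat x).$$
Consider the binary source obtained by conditioning on $\{x_-,x_+\}$. Extend each binary-input channel so that it reveals every other source letter through a separate output. We claim that the achievable set of the extended problem is the image of the binary one under
$$(R,D_1,\dots,D_K)\mapsto(\lambda R,\ \lambda D_1+d_0,\ \dots,\ \lambda D_K+d_0).$$

All terminals know the positions where $X_t\in\{x_-,x_+\}$. Applying a binary code to these positions, and reproducing the others optimally, achieves the image.

Conversely, take a code for the extended problem, and condition on these positions and on the letters elsewhere. If there are $n'\ge1$ such positions, we obtain a binary code of length $n'$ with message set $\mathcal M$. Its rate and distortions form an achievable tuple, by repetition. Average these tuples, weighting each by its probability times $n'/(n\lambda)$. The average is achievable by convexity. Its rate is at most $(n\lambda)^{-1}\ln|\mathcal M|$, and each of its distortions $\bar D_j$ has $\lambda\bar D_j+d_0$ at most the original distortion.

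This proves the claim. It holds for $K=1$ as well, so Theorem 5 passes from the binary source to the original one.

### B. A Lemma on Divergence from a Product Law

The proof below is the random-order chain rule that underlies the area theorem for erasure channels [24].

**Lemma 12.** Let $J-\mathbf X-\mathbf Z$ be a Markov chain, where $\mathbf Z$ is the output of a memoryless $\epsilon$-noisy channel $W$. Let $Q_1,\dots,Q_n$ be laws on $\mathcal X$ that depend on $J$, and suppose that $\Delta=\mathbb ED(P_{\mathbf X|J}\|\prod_tQ_t)$ is finite. Then
$$\sum_t\mathbb ED(P_{X_t|J,\mathbf Z_{-t}}\|Q_t)\le\frac\Delta\epsilon,\qquad
\mathbb ED\Big(P_{\mathbf Z|J}\,\Big\|\,\prod_tQ_tW\Big)\le(1-\epsilon)\Delta .$$

*Proof:* Give each coordinate an independent uniform arrival time in $[0,1]$. Let $G_a$ be the set of coordinates that arrive before time $a$, and put
$$\varphi(a)=\sum_t\mathbb ED\big(P_{X_t|J,\,X_{G_a\setminus\{t\}}}\,\big\|\,Q_t\big),$$
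where the expectation includes $G_a$. By convexity of divergence, $\varphi$ is nondecreasing. The chain rule in order of arrival gives
$$\mathbb ED\Big(P_{X_{G_a}|J}\,\Big\|\,\prod_{t\in G_a}Q_t\Big)=\int_0^a\varphi(b)\,db .$$
In particular $\int_0^1\varphi=\Delta$. By monotonicity,
$$\varphi(1-\epsilon)\le\Delta/\epsilon,\qquad \int_0^{1-\epsilon}\varphi\le(1-\epsilon)\Delta.$$
The sequence $\mathbf Z$ can be generated letter by letter from $\mathbf X$ with the coordinates outside $G_{1-\epsilon}$ erased. Both claims follow by data processing. ∎
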